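\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\K}{\mathbf K}
\newcommand{\FF}{\mathsf F}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Hilbert's fourth problem in constant curvature]{Hilbert's fourth problem in constant curvature:\\ an unconditional global classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the forward complete, locally projectively flat Finsler manifolds of constant flag curvature $\K$ in every dimension. Nothing is assumed about the topology or the coordinate domain, and strong convexity of the metric is characterized rather than assumed.

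For $\K=0$ the non-Minkowskian examples are governed by one pointwise inequality on the boundary of a convex domain. In the plane its solvability is decided by the sign of an eigenvalue, and in every dimension it is unsolvable on some domains that are $C^2$-close to a ball. For $\K=-1$ the simply connected examples correspond to pairs of hypersurfaces satisfying a curvature inequality, and all other examples come from two nested ellipsoids. For $\K=1$ we prove a Liouville theorem: every projectively flat metric on $\R^n$ comes from a complex quadric, and therefore extends analytically to the sphere. We find the exact range of admissible quadrics and show that no other convex domain has this rigidity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Hilbert's fourth problem asks for the geometries in which straight segments are shortest paths \cite{Po}. Its smooth version concerns \emph{projectively flat} Finsler metrics $F(x,y)$, that is, metrics on a domain of $\R^n$ with straight geodesics. A manifold covered by such charts is \emph{locally projectively flat}.

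The case of constant flag curvature $\K$ was first studied by Funk \cite{Fu} and Berwald \cite{Be}. Shen \cite{Sh} and Li \cite{Li} expressed the local solutions through $\psi=F(\mathbf 0,\cdot)$ and $\phi=P(\mathbf 0,\cdot)$, where $P=y^kF_{x^k}/(2F)$ is the projective factor. For $\K=1$, Bryant \cite{Br1,Br2} encoded the metric in a complex hypersurface and showed that the compact examples come from quadrics without real points.

The global theory was taken up by Li and Zhao \cite{LZ}. Their Theorems 1.2 and 1.3 describe forward complete metrics with $\K\le0$ on strictly convex domains. These theorems assume that the function built from $(\psi,\phi)$ is a Finsler metric, and the authors show that this can fail. Their Theorem 1.5 completes a metric on $\R^n$ with $\K=1$ to a sphere, assuming that it extends to the equator.

Li, Liu and Zhang \cite{LLZ} then proved analyticity for $\K=1$ and uniqueness from one fibre. They also found the maximal domain of the underlying scalar equation, gave Hessian tests for convexity, and computed the convexity locus for equal Randers data. They point out that their results do not remove the extension assumption. The following question therefore remains.

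\medskip
\emph{Which manifolds, which domains and which data actually occur?}

\subsection{Main results}
Our contributions are:
\begin{enumerate}[(I)]
\item \textbf{Classification for $\K\le0$}, on arbitrary manifolds and with exact conditions on the data (Theorems \ref{T0} and \ref{Tneg}).
\item \textbf{Existence and obstruction} on a prescribed domain (Theorem \ref{Tdom}).
\item \textbf{Rigidity for $\K=1$}, without an extension assumption (Theorem \ref{Tpos}).
\end{enumerate}

Manifolds are connected and have dimension $n\ge2$. We view the round sphere $\Sn$ as the set of rays $[Z]$ in $\R^{n+1}$. Elements of $GL(n+1,\R)$ act on it as \emph{projective maps}, and a star denotes the antipodal image. For $x,y\in\R^n$ we write
\[
X=(1,x),\qquad Y=(0,y),
\]
and we identify $\R^n$ with an open hemisphere by $x\mapsto[X]$. An \emph{oval} is a bounded convex domain $\Omega\subset\R^n$ with smooth boundary. Its Funk function $\FF_\Omega>0$ is defined by $x+y/\FF_\Omega(x,y)\in\partial\Omega$.

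Let $\phi,\psi$ be positively $1$-homogeneous, and smooth and positive away from $\mathbf 0$, with $\phi$ convex. On the oval $\Omega=\{\phi<1\}$ put
\[
P=\FF_\Omega,\qquad F_{\phi,\psi}=\psi(y+xP)\,(1+x^kP_{y^k}).
\]
On each tangent space $T_a\partial\Omega$ put $h=\dd^2\phi$, $\omega=\dd\ln\psi$ and
\[
C(u,v,w)=\dd^3\phi(u,v,w)+h(u,v)\omega(w)+h(v,w)\omega(u)+h(w,u)\omega(v).
\]

\begin{theorem}\label{T0}
\begin{enumerate}[\rm(i)]
\item $F_{\phi,\psi}$ is a Finsler metric on $\Omega$ if and only if $h$ is positive definite and
\begin{equation}\label{crit0}
\frac{\dd^2\psi(w,w)}{\psi}>\frac14\,|C(w,w,\cdot)|_h^2-\frac16\,C(w,w,w)^2
\end{equation}
for all $a\in\partial\Omega$ and all $h$-unit vectors $w\in T_a\partial\Omega$. It is then projectively flat with $\K=0$, and forward but not backward complete.
\item A forward complete locally projectively flat Finsler manifold with $\K=0$ is either a quotient of a Minkowski space or isometric to one of the metrics in {\rm(i)}. In the second case it is simply connected.
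\item Two metrics in {\rm(i)} are isometric if and only if a projective map identifies the ovals and the vector fields $a\mapsto\psi(a)a$ along their boundaries, taken modulo tangent vectors.
\end{enumerate}
\end{theorem}

In the next statement, ovals $\{\phi<1\}$ are compared through the restrictions of $\phi$ to the unit sphere.

\begin{theorem}\label{Tdom}
\begin{enumerate}[\rm(i)]
\item Let $\Omega\subset\R^2$ be a strongly convex oval whose boundary has equi-affine arclength $s$ and equi-affine curvature $\mu$. The forward complete projectively flat metrics on $\Omega$ with $\K=0$ correspond bijectively to the positive functions $u$ on $\partial\Omega$ with
\[
4u_{ss}+\mu u>0 .
\]
Such a metric exists if and only if the lowest eigenvalue of $-4\partial_s^2-\mu$ on $\partial\Omega$ is negative.
\item In every dimension, all ovals sufficiently $C^3$-close to the unit ball carry a forward complete projectively flat metric with $\K=0$. There are strongly convex ovals arbitrarily $C^2$-close to the ball that carry none.
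\item Every oval, strictly convex or not, carries a forward complete projectively flat metric with $\K=-1$.
\end{enumerate}
\end{theorem}

For $n\ge3$ we do not have a spectral test for the solvability of \eqref{crit0} on a given oval. Part (i), applied to plane sections, gives a necessary condition.

For $\K=-1$ we need a second hypersurface. The great half-circle that leaves $x$ in the direction $y$ is $\{[tX+Y]:t\in\R\}$. We call a compact connected smooth hypersurface $\Sigma\subset\Sn$ a \emph{screen} for a domain $\Omega$ if it misses $\Omega\cup\Omega^*$ and meets each half-circle issuing from $\Omega$ exactly once, transversally. We then define $\Phi_\Sigma(x,y)$ by $[\Phi_\Sigma X+Y]\in\Sigma$. For example, if $\Omega\subset\Omega'$ are ovals, then
\[
\Phi_{\partial\Omega}=\FF_\Omega,\qquad \Phi_{(\partial\Omega')^*}(x,y)=-\FF_{\Omega'}(x,-y).
\]
Given such a half-circle and a great $2$-sphere $\Pi$ containing it, put
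\[
\mathcal R_\Sigma=\kappa/\sin^3\theta .
\]
Here $\theta$ is the angle at which the half-circle crosses the curve $\Sigma\cap\Pi$. The number $\kappa$ is the geodesic curvature of that curve at the crossing, positive when the curve bends towards the side from which the half-circle arrives.

\begin{theorem}\label{Tneg}
\begin{enumerate}[\rm(i)]
\item Let $\Omega$ be an oval and $\Sigma$ a screen for $\Omega$ disjoint from $\overline\Omega$. Then
$F_{\Omega,\Sigma}=\frac12(\FF_\Omega-\Phi_\Sigma)$ is a Finsler metric on $\Omega$ if and only if
\begin{equation}\label{critneg}
\mathcal R_{\partial\Omega}>\mathcal R_\Sigma
\end{equation}
for every half-circle issuing from $\Omega$ and every $\Pi$ containing it. It is then forward complete and projectively flat with $\K=-1$. It is backward complete exactly when $\Sigma=(\partial\Omega)^*$, which gives the Hilbert metric.
\item Every simply connected, forward complete, locally projectively flat Finsler manifold with $\K=-1$ is isometric to one of these. The pair $(\Omega,\Sigma)$ is a complete isometry invariant, up to projective maps.
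\item The examples that are not simply connected are exactly the quotients of
\[
\Big(\Omega,\ \tfrac12\big\{\FF_\Omega(x,y)+\FF_{\Omega'}(x,-y)\big\}\Big),\qquad \Omega\subset\Omega'\ \text{ellipsoids},
\]
by nontrivial groups of projective maps that preserve both ellipsoids and act freely and properly discontinuously on $\Omega$.
\end{enumerate}
\end{theorem}

Theorem \ref{Tneg} also corrects \cite{LZ} in two places. The four cases of \cite[Theorem 1.3(ii)]{LZ} are not exhaustive, even up to isometry (Example \ref{Emixed}). The strict convexity asserted in \cite[Theorem 4.4]{LZ} can fail, by Theorem \ref{Tdom}(iii). Our proofs do not use the global results of \cite{LZ}.

For $\K=1$ we use Bryant's quadrics. Let $-\frac\pi2<p_0\le\dots\le p_n<\frac\pi2$ and $q_p(Z)=\sum_j e^{ip_j}Z_j^2$. For linearly independent $U,V\in\R^{n+1}$, the equation $q_p(tU+V)=0$ has exactly one root with $\im t>0$. Let $F_p$ assign the value $\im t$ to the tangent vector $\frac{\dd}{\dd s}\big|_{s=0}[U+sV]$ of $\Sn$. With $E_0,\dots,E_n$ the standard basis of $\R^{n+1}$, put
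\begin{align*}
\delta_+&=p_n-\tfrac12(p_0+p_1),& V_+&=\operatorname{span}\{E_j:p_j\le p_1\},\\
\delta_-&=\tfrac12(p_{n-1}+p_n)-p_0,& V_-&=\operatorname{span}\{E_j:p_j\ge p_{n-1}\}.
\end{align*}

\begin{theorem}\label{Tpos}
\begin{enumerate}[\rm(i)]
\item Up to projective maps, the projectively flat Finsler metrics on $\R^n$ with $\K=1$ are exactly the restrictions of $F_p$ to open hemispheres $H$ such that, for each sign,
\begin{equation}\label{critpos}
\text{either }\ \delta_\pm<\tfrac\pi2,\qquad\text{or }\ \delta_\pm=\tfrac\pi2\ \text{ and }\ [V_\pm\setminus\{0\}]\subset\partial H .
\end{equation}
\item Every such metric extends real analytically to $T\Sn\setminus\{0\}$. The extension has strictly convex indicatrices and gives every great circle length $2\pi$. It is strongly convex if and only if $\max\delta_\pm<\frac\pi2$.
\item The forward complete locally projectively flat Finsler manifolds with $\K=1$ are the quotients of $(\Sn,F_p)$ with $\max\delta_\pm<\frac\pi2$. The vector $p$ is unique up to adding a constant to all its entries.
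\item Every convex domain $\Omega\subsetneq\R^n$ carries a projectively flat Finsler metric with $\K=1$ that does not come from a quadric.
\end{enumerate}
\end{theorem}

The reduction of the compact case to quadrics is Bryant's. What (iii) adds is the exact range in which the metric is strongly convex. The degenerate metric of \cite[Remark 5.8]{LZ} is the borderline case $p_0=\dots=p_{n-1}=p_n-\frac\pi2$.

\medskip\noindent\textbf{Organization.}
Section \ref{Spre} treats Funk's equation and the developing map. Section \ref{S0} proves Theorem \ref{T0} and Theorem \ref{Tdom}(i),(ii). Section \ref{Sneg} proves Theorem \ref{Tneg} and Theorem \ref{Tdom}(iii). Section \ref{Spos} proves Theorem \ref{Tpos}.

\section{Preliminaries}\label{Spre}

We follow \cite{BCS} for Finsler geometry, including the Hopf--Rinow and Bonnet--Myers theorems. Functions of $(x,y)$ are positively $1$-homogeneous in $y$ and smooth for $y\ne\mathbf 0$. Recall that a positive function $F$ of this kind is a Finsler metric if and only if $\dd_y^2F(w,w)>0$ for all $w\notin\R y$.

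\subsection{Projectively flat Finsler metrics}

\begin{lemma}[Berwald \cite{Be}]\label{LB}
A Finsler metric $F$ on a domain is projectively flat with constant flag curvature $\K$ if and only if, for some $P$,
\begin{equation}\label{berwald}
F_{x^k}=(PF)_{y^k},\qquad P_{x^k}=PP_{y^k}-\K FF_{y^k}.
\end{equation}
Then $P$ is the projective factor, and the geodesics satisfy $\ddot x+2P(x,\dot x)\dot x=0$.
\end{lemma}

System \eqref{berwald} is inherited by restrictions to affine planes. For $\K=-1$ it says that both functions $\Phi=P\pm F$ solve Funk's equation
\begin{equation}\label{funk}
\Phi_{x^k}=\Phi\,\Phi_{y^k}.
\end{equation}
For $\K=1$ it says the same of $\Phi=P+iF$. For $\K=0$ its second half is \eqref{funk} with $\Phi=P$.

Along a unit-speed geodesic, \eqref{berwald} gives $\dot P=-P^2-\K$. Put $Z(t)=\exp\big(\int_0^tP\big)\,(1,x(t))$. If the initial data are $(x,y)$, the geodesic is then $[Z(t)]$, where
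\begin{equation}\label{lift}
\ddot Z=-\K Z,\qquad Z(0)=X,\qquad \dot Z(0)=P(x,y)X+Y .
\end{equation}

\subsection{Solutions of Funk's equation}
The link between \eqref{funk} and hypersurfaces goes back to Funk and Berwald. Parts (i) and (ii) below are projective forms of the Hessian formula and of Theorem C in \cite{LLZ}. We write $A=\Phi X+Y$ and $W=(0,w)$.

\begin{lemma}\label{LS}
\begin{enumerate}[\rm(i)]
\item Let $\sigma$ be a homogeneous function, real and smooth or else holomorphic. Let $\Phi$ be smooth with $\sigma(A)=0$ and $\dd\sigma_A(X)\neq0$. Then $\Phi$ solves \eqref{funk}, and
\begin{equation}\label{hess}
\dd_y^2\Phi(w,w)=-\frac{\dd^2\sigma_A(W',W')}{\dd\sigma_A(X)},
\end{equation}
where $W'\in\ker\dd\sigma_A$ is congruent to $W$ modulo $X$ and $Y$.
\item The real solutions of \eqref{funk} on $T\Omega\setminus\{0\}$ are exactly the functions $\Phi_\Sigma$, where $\Sigma$ is a screen for $\Omega$.
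\item If $\Pi$ is the great $2$-sphere spanned by $X,Y,W$, then
\[
\dd_y^2\Phi_\Sigma(w,w)=\frac{|X\wedge Y\wedge W|^2}{|X\wedge Y|^3}\;\mathcal R_\Sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating $\sigma(A)=0$ gives $\Phi_{y^k}\dd\sigma_A(X)=-\sigma_k(A)$ and $\Phi_{x^k}\dd\sigma_A(X)=-\Phi\,\sigma_k(A)$, hence \eqref{funk}. A second differentiation gives \eqref{hess} with $W'=W+\dd_y\Phi(w)X$. Any other choice of $W'$ differs from this one by a multiple of $A$, which does not affect \eqref{hess} by Euler's identity.

(ii) By transversality and (i), $\Phi_\Sigma$ is a smooth solution. Conversely, let $\Phi$ be a real solution. For fixed $x$, the set $\Sigma_x=\{[A(x,y)]:y\ne\mathbf 0\}$ is a smooth graph over the sphere of directions at $x$. It remains to see that $\Sigma_x$ does not depend on $x$.

By \eqref{funk}, the vector fields $D_k=\partial_{x^k}-\Phi\,\partial_{y^k}$ annihilate $A$. Along a segment $x+sv$ in $\Omega$, solve $\dot y=-\Phi(x+sv,y)v$. Since $|\dot y|\le c|y|$, the solution exists along the whole segment and never vanishes, and $A$ is constant on it. So $\Sigma_x\subset\Sigma_{x+v}$, and equality follows by symmetry.

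(iii) Work in the span of $X,Y,W$. Take $\sigma$ of degree one with $|\dd\sigma_A|=1$ and $\dd\sigma_A(X)>0$. Then $\dd\sigma_A(X)=\sin\theta\,|X\wedge Y|/|A|$. Choose $W'$ orthogonal to $A$. It is tangent to the curve $\Sigma\cap\Pi$, so $-\dd^2\sigma_A(W',W')=\kappa|W'|^2/|A|$. Finally $|W'|\sin\theta=|X\wedge Y\wedge W|/|X\wedge Y|$. Substitute these three identities in \eqref{hess}.
\end{proof}

\subsection{The developing map}
A local diffeomorphism that takes segments to segments is projective. Hence a simply connected locally projectively flat manifold $M$ has a developing local diffeomorphism $M\to\Sn$, and isometries are induced by projective maps.

\begin{proposition}\label{Pdev}
Let $\K\in\{0,-1\}$ and $\Phi_+=P+\sqrt{-\K}\,F$.
\begin{enumerate}[\rm(i)]
\item A simply connected, forward complete, locally projectively flat manifold of flag curvature $\K$ is either a Minkowski space or isometric to a projectively flat metric on an oval.
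\item A projectively flat metric of flag curvature $\K$ on an oval $\Omega$ is forward complete if and only if $\Phi_+=\FF_\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{lift}, as $t\to+\infty$ the point $[Z(t)]$ moves monotonically along its half-circle towards $[\Phi_+X+Y]$. On a convex domain $\Omega\subset\R^n$ this limit is not in $\Omega$, because compact segments have finite length. So the geodesic exists for all $t\ge0$ exactly when the limit is the point where the half-circle leaves $\Omega$. This proves (ii).

For (i), note that two lifts of an immersed curve that both solve $\ddot Z=-\K Z$ differ by a constant factor. So each developed unit-speed geodesic has a global lift of this kind. Since $\K\le0$, the vectors $Z(0)$ and $Z(t)$ are independent for $t>0$, and the geodesic covers the shorter arc between them. By Hopf--Rinow the developing map is injective, and the cone over its image $\Omega$ is open, convex and omits $0$. We may therefore assume that $\Omega$ is a convex domain in $\R^n$. By the first paragraph its boundary in $\Sn$ is the screen of $\Phi_+$, so this boundary is smooth.

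If $\overline\Omega$ contains no antipodal pair, it lies in an open hemisphere, and in that chart $\Omega$ is an oval. If it contains $b$ and $b^*$, every supporting great sphere passes through $b$ and so coincides with the tangent one at $b$. Then $\Omega=\R^n$ and $\Phi_+=0$.

For $\K=0$ this gives $P=0$ and $F_{x^k}=0$, so $F$ is Minkowskian. For $\K=-1$, \eqref{lift} gives the geodesic $x+\frac12(e^{2t}-1)y$. It never passes through $x-y$, although the segment from $x-y$ to $x$ is a geodesic. So this case does not occur.
\end{proof}

We normalize projective maps by $|\det|=1$. A finite group $\Gamma$ of projective automorphisms of an oval fixes the interior point $[\sum_{\gamma\in\Gamma}\gamma X]$. Hence a nontrivial deck group acting on an oval is infinite, and its orbits accumulate at the boundary.

\section{Projectively flat Finsler manifolds with $\K=0$}\label{S0}

\subsection{Global characterization of manifolds}
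Let $\Omega=\{\phi<1\}$ be an oval and $P=\FF_\Omega$. Put
\[
\xi=y+xP,\qquad \Delta=1-\dd\phi_\xi(x).
\]
Then $P=\phi(\xi)$, and $\Delta\ge1-\phi(x)>0$ by convexity. Also $P_{y^k}=\phi_k(\xi)/\Delta$, so $F_{\phi,\psi}=\psi(\xi)/\Delta$.

With $D_k=\partial_{x^k}-P\partial_{y^k}$ we have $D_k\xi=0$ and $D_k\Delta=-\Delta P_{y^k}$. The first equation of \eqref{berwald} is therefore equivalent to $D_k(F\Delta)=0$. Following the characteristics of Lemma \ref{LS}(ii) to the origin, we find that its solutions are exactly the functions $\psi(\xi)/\Delta$. This is the formula of \cite{Sh,Li}. By Proposition \ref{Pdev}(ii), \emph{the forward complete projectively flat metrics on $\Omega$ with $\K=0$ are exactly those $F_{\phi,\psi}$ that are Finsler metrics.}

After rescaling $y$, every pair $(x,y)$ can be written as
\begin{equation}\label{param}
x=(1-\tau)a+\tau v,\qquad y=a-x,\qquad a\in\partial\Omega,\quad v\in T_a\partial\Omega,\quad \tau>0 .
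\end{equation}
Every pair $(a,v)$ occurs, since $x\in\Omega$ for small $\tau$. The space $T_a\partial\Omega$ is complementary to $y$.

\begin{lemma}\label{LE}
For $F=F_{\phi,\psi}$, $(x,y)$ as in \eqref{param}, and $w\in T_a\partial\Omega$,
\[
\frac{\tau}{\psi(a)}\,\dd_y^2F(w,w)=\mathcal E(v,w):=\frac{\dd^2\psi(w,w)}{\psi}+C(v,w,w)+h(v,v)h(w,w)+2h(v,w)^2 .
\]
\end{lemma}

\begin{proof}
Let primes denote derivatives at $s=0$ along $y+sw$. At $s=0$ we have $P=1$, $\xi=a$ and $\Delta=\tau$. From $P=\phi(\xi)$ we get $P'=0$ and $P''=h(w,w)/\tau$. With $c=(1-\tau)/\tau$ this gives
\[
\xi'=w,\qquad \xi''=h(w,w)(ca+v).
\]
Put $N=\psi(\xi)$ and $D=\Delta/\tau$, so that $\tau F=N/D$ and $D(0)=1$. Euler's identity gives $\dd^2\phi(a,\cdot)=0$ and $\dd^3\phi(a,\cdot,\cdot)=-\dd^2\phi$. Hence
\begin{align*}
N'&=\dd\psi(w),& N''&=\dd^2\psi(w,w)+h(w,w)\big(c\psi+\dd\psi(v)\big),\\
D'&=-h(v,w),& D''&=c\,h(w,w)-\dd^3\phi(v,w,w)-h(v,v)h(w,w).
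\end{align*}
In $(N/D)''=N''-2N'D'-ND''+2N(D')^2$ the terms containing $c$ cancel, and what remains is $\psi\,\mathcal E(v,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
(i) By Lemma \ref{LE}, $F_{\phi,\psi}$ is a Finsler metric if and only if $\mathcal E(v,w)>0$ for all $a$, all $v$ and all $w\neq\mathbf 0$.

We first show that this forces $h>0$. Let $a(t)$ be a regular parametrization of the section of $\partial\Omega$ by a plane through the origin. Write $\ddot a=\alpha a+\beta\dot a$ and $k=h(\dot a,\dot a)\ge0$. Differentiating $\phi(a)=1$ twice gives $\alpha=-k$. Also $\dot k=\dd^3\phi(\dot a,\dot a,\dot a)+2\beta k$. Thus
\[
\mathcal E(r\dot a,\dot a)=\frac{\dd^2\psi(\dot a,\dot a)}{\psi}+r\big(\dot k+(3\omega(\dot a)-2\beta)k\big)+3k^2r^2 .
\]
This is positive for all $r\in\R$, so its discriminant is nonpositive, and hence $|\dot k|\le ck$ for a constant $c$. If $k$ vanished somewhere, it would vanish identically, and the closed curve $a(t)$ would be straight. So $h>0$.

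Now let $h(w,w)=1$ and write $v=rw+v^\perp$ with $h(v^\perp,w)=0$. The part of $\mathcal E$ depending on $v$ is
\[
3r^2+rC(w,w,w)+|v^\perp|_h^2+C(v^\perp,w,w).
\]
Its minimum is $-\frac1{12}C(w,w,w)^2-\frac14\big(|C(w,w,\cdot)|_h^2-C(w,w,w)^2\big)$. This gives \eqref{crit0}.

By \eqref{lift}, the unit-speed geodesic with initial data $(x,y)$ is
\begin{equation}\label{geo0}
t\longmapsto a+\frac{x-a}{1+tP},\qquad a=x+y/P .
\end{equation}
It leaves $\Omega$ in finite negative time, so the metric is not backward complete.

(ii) By Proposition \ref{Pdev}, the universal cover is a Minkowski space or some $(\Omega,F_{\phi,\psi})$. In the second case the deck group preserves $F$. It also preserves the projectively invariant Hilbert function $\mathsf H=\frac12\{P(x,y)+P(x,-y)\}$, and hence the function $x\mapsto\max_yF/\mathsf H$.

Let $a$ be a boundary point nearest to $x$, and let $y=a-x$. Then $\mathsf H(x,y)\le1$, while $F(x,y)=\psi(a)/\dd\phi_a(a-x)\ge c/|a-x|$ for a constant $c>0$. So the invariant function tends to infinity at $\partial\Omega$. No orbit accumulates there, and the deck group is trivial.

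(iii) In the parameter $1/t$, the geodesic \eqref{geo0} is smooth up to $a$, with velocity $(x-a)/P$ there. Since $1=F=P\psi(a)/\Delta$, applying $\dd\phi_a$ to this velocity gives $-\psi(a)$. So the velocity is $-\psi(a)a$ modulo $T_a\partial\Omega$. Isometries are projective, and therefore preserve this field. Conversely, suppose a projective map identifies the ovals and the fields. It carries the first metric to a forward complete metric with $\K=0$ on the second oval, and the field determines the function $\psi$ of that metric.
\end{proof}

\begin{remark}
For $\psi=\phi$ we have $\omega=0$, and $C$ is twice the Cartan tensor of $\phi$. When $n=2$, \eqref{crit0} then reads $I^2<3$ for the main scalar $I$. The Randers norm $|y|+by^1$ has $\max I^2=\frac92(1-\sqrt{1-b^2})$, which recovers the threshold $|b|<2\sqrt2/3$ of \cite{LZ}.

For the unit ball, write $\psi=e^{-2f}$ on the unit sphere with round metric $g$. Then \eqref{crit0} becomes $\frac12g-\nabla^2f+\dd f\otimes\dd f-\frac12|\dd f|^2g>0$. For $n\ge4$ this says that $e^{2f}g$ has positive Schouten tensor.
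\end{remark}

\subsection{Global existence of metrics}
The operator $4\partial_s^2+\mu$ is the classical Hill operator that defines the projective structure of a convex curve; see \cite{Hi} for its global theory.

\begin{proof}[Proof of Theorem \ref{Tdom}{\rm(i),(ii)}]
(i) Place the origin in $\Omega$. Parametrize $\partial\Omega$ by $a(s)$ with $\det(\dot a,\ddot a)=1$, so that $\dddot a=-\mu\dot a$. Put $\rho=\det(a,\dot a)>0$ and $r=\dot\rho/\rho$. Then
\[
\ddot\rho=1-\mu\rho,\qquad \ddot a=r\dot a-a/\rho .
\]
Write $\psi(s)$ for $\psi(a(s))$. With $w=\dot a$, the formulas in the previous proof give
\[
k=\frac1\rho,\qquad C(w,w,w)=3k\Big(\frac{\dot\psi}{\psi}-r\Big),\qquad \dd^2\psi(w,w)=\ddot\psi-r\dot\psi+\frac\psi\rho .
\]
Condition \eqref{crit0} says that $\dd^2\psi(w,w)/\psi-C(w,w,w)^2/(12k^2)$ is positive. Substitute $\psi=u^4/\rho$ and put $\eta=\dot u/u$. This expression becomes
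\[
4\dot\eta-\dot r+(4\eta-r)^2-r(4\eta-r)+\frac1\rho-\frac34(4\eta-2r)^2=4\frac{\ddot u}{u}+\frac{1-\ddot\rho}{\rho}=4\frac{\ddot u}u+\mu .
\]
This proves the bijection.

Let $\lambda_1$ be the lowest eigenvalue and $u_1>0$ its eigenfunction. For every $u$,
\begin{equation}\label{pair}
\oint(4\ddot u+\mu u)u_1\,\dd s=-\lambda_1\oint uu_1\,\dd s .
\end{equation}
So a solution forces $\lambda_1<0$. Conversely, if $\lambda_1<0$ then $u_1$ is a solution.

(ii) For $\psi=\phi=|\cdot|$ the two sides of \eqref{crit0} are $1$ and $0$. The inequality with $\psi=\phi$ persists under $C^3$-small changes of $\phi$.

For the obstruction, let $m\ge5$ and $g(\theta)=\frac2m\cos m\theta$. Let $\Omega_m\subset\R^2$ be the oval whose radius of curvature at normal angle $\theta$ is $e^{-3g}$. The curve closes because $g$ has period $2\pi/m$. We centre it at the origin. As $m\to\infty$ it tends to the unit circle in $C^2$.

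Let primes denote $\theta$-derivatives and put $f=e^g$. Then $\partial_s=f^2\partial_\theta$ and $\mu=f^3(f+f'')$. For $u=v/f$ this gives
\[
4u_{ss}+\mu u=f^3\big(4v''+(1-3f''/f)v\big).
\]
Take $v=\exp(\frac34g+\zeta)$ with $\zeta=\frac{3}{32m^2}\cos2m\theta$. Then $1-\frac34(g')^2+4\zeta''=-\frac12$, and so
\[
4\frac{v''}v+1-3\frac{f''}f=-\frac12+6g'\zeta'+4(\zeta')^2\le-\frac12+\frac9{4m}+\frac9{64m^2}<0 .
\]
By \eqref{pair}, $\lambda_1>0$. Hence $\Omega_m$ carries no metric of the required kind.

For $n\ge3$, rotate $\Omega_m$ about its axis of symmetry $\theta=0$. The resulting smooth domains tend to the ball in $C^2$, so they are strongly convex ovals for large $m$. A forward complete metric with $\K=0$ on one of them would restrict to such a metric on the section $\Omega_m$.
\end{proof}

\section{Projectively flat Finsler manifolds with $\K=-1$}\label{Sneg}

\subsection{Global characterization and existence}

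\begin{proof}[Proof of Theorem \ref{Tneg}{\rm(i),(ii)} and Theorem \ref{Tdom}{\rm(iii)}]
By Lemma \ref{LS}(ii) and Proposition \ref{Pdev}(ii), a metric $F$ on an oval $\Omega$ is forward complete and projectively flat with $\K=-1$ exactly when
\[
P+F=\FF_\Omega,\qquad P-F=\Phi_\Sigma
\]
for some function $P$ and some screen $\Sigma$. The point $[tX+Y]$ lies in $\overline\Omega$ if and only if $t\ge\FF_\Omega(x,y)$. So $F_{\Omega,\Sigma}>0$ means $\Sigma\cap\overline\Omega=\emptyset$. By Lemma \ref{LS}(iii), strong convexity of $F_{\Omega,\Sigma}$ means \eqref{critneg}.

For a unit vector $y$, \eqref{lift} reads
\[
2Z(t)=e^t(\FF_\Omega X+Y)-e^{-t}(\Phi_\Sigma X+Y).
\]
Thus $\Sigma^*$ is the set of limits of the curves $[Z(t)]$ as $t\to-\infty$. The geodesics exist for all negative times exactly when these limits lie on $\partial\Omega$. This proves (i).

This description of $\Sigma$ commutes with projective maps. So a projective map between ovals is an isometry if and only if it identifies the screens. Together with Proposition \ref{Pdev}(i), this proves (ii).

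Finally, let $\Omega$ be any oval and $\Omega'\supset\Omega$ an ellipsoid. For $\Sigma=(\partial\Omega')^*$ we have $\mathcal R_\Sigma<0\le\mathcal R_{\partial\Omega}$. This proves Theorem \ref{Tdom}(iii).
\end{proof}

\begin{example}\label{Emixed}
Let $\Omega$ be the unit ball, $\alpha(y)=\varepsilon y^1y^2/|y|$, and $\Sigma=\{[\alpha(y),y]:y\ne\mathbf 0\}$. Half-circles issuing from $\Omega$ cross the equator $\{Z_0=0\}$ at angles bounded away from zero. So for small $\varepsilon\ne0$, $\Sigma$ is a screen with $\mathcal R_\Sigma=O(\varepsilon)$, whereas $\mathcal R_{\partial\Omega}\ge1$. Hence $F_{\Omega,\Sigma}$ is a forward complete metric with $\K=-1$, and $\phi-\psi=\alpha$ changes sign.

In each case of \cite[Theorem 1.3(ii)]{LZ}, $\phi-\psi$ vanishes either identically or only at $\mathbf 0$. In other words, the screen equals the equator of the chart or misses it. Our $\Sigma$ is not a great sphere. It is connected and contains the antipodal points $[\pm E_1]$, so it meets every great sphere. No change of chart, therefore, puts this metric into one of those cases.
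\end{example}

\subsection{Manifolds that are not simply connected}
We use the rescaling method of Benz\'ecri \cite{Ben}. Soci\'e-M\'ethou \cite{SM} characterized the ellipsoid among strongly convex domains by its noncompact automorphism group, and Zimmer \cite{Zi} has related results for $C^2$ domains. Here the oval may have flat points, and the screen must be controlled as well.

\begin{proposition}\label{Pell}
Let $\Omega$ be an oval and $\Sigma$ a screen disjoint from $\overline\Omega$. Suppose that an unbounded group of matrices with $|\det|=1$ preserves both. Then, in a suitable chart, $\Omega$ is an ellipsoid and $\Sigma^*$ bounds an ellipsoid containing $\Omega$.
\end{proposition}

\begin{proof}
Assume $\mathbf 0\in\Omega$, and let $\mathcal K$ be the closed cone over $\Omega$. We write $c$ for positive constants. On $\mathcal K$ we have $|Z|\le cZ_0$. Applying this to $L(Z\pm V)$ and adding gives the following fact.

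\smallskip
$(*)$ If a linear map $L$ sends the ball of radius $r$ about $Z$ into $\mathcal K$, then $\|L\|\le c\,(LZ)_0/r$.

\smallskip
\noindent\textbf{Step 1. The oval.}
Choose group elements $\gamma_j$ with $\|\gamma_j\|\to\infty$. Then $\|\gamma_j^{-1}\|\to\infty$ as well. Replacing $\gamma_j$ by its inverse where necessary, assume $\|\gamma_j\|\ge\|\gamma_j^{-1}\|$. Write $\gamma_jE_0=\lambda_j(1,x_j)$. By $(*)$, $\lambda_j\ge c\|\gamma_j\|$. The points $x_j$ leave every compact subset of $\Omega$, since otherwise $(*)$ would give $\|\gamma_j^{-1}\|\le c/\lambda_j$ along a subsequence.

Let $a_j\in\partial\Omega$ be nearest to $x_j$, with inner unit normal $\nu_j$, and put $\varepsilon_j^2=|x_j-a_j|\to0$. We pass to subsequences freely, and assume $a_j\to a$. The linear form $\ell_j$ with $\ell_j(1,x)=\langle x-a_j,\nu_j\rangle$ has norm at least $1$, and $\ell_j\circ\gamma_j\ge0$ on $\mathcal K$. Hence
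\[
\lambda_j\varepsilon_j^2=\ell_j(\gamma_jE_0)\ge c\,|\ell_j\circ\gamma_j|\ge c/\|\gamma_j^{-1}\|,\qquad\text{so}\qquad \lambda_j\varepsilon_j\ge c .
\]

Choose converging Euclidean coordinates $(x',x^n)$ centred at $a_j$, in which $\nu_j=e_n$. Let $T_j$ be the passage to these coordinates followed by the dilation $(x',x^n)\mapsto(x'/\varepsilon_j,x^n/\varepsilon_j^2)$. We regard $T_j$ as a linear map of $\R^{n+1}$ preserving $Z_0$. Then $T_jx_j=e_n$ and $|\det T_j|=\varepsilon_j^{-(n+1)}$. By Taylor's formula, $T_j\Omega$ converges on compact sets to
\[
\Omega_\infty=\{x^n>\tfrac12\mathrm{II}_a(x',x')\},
\]
where $\mathrm{II}_a$ is the second fundamental form of $\partial\Omega$ at $a$.

The map $L_j=\lambda_j(T_j\gamma_j)^{-1}$ sends $(1,e_n)$ to $E_0$, and sends a fixed ball about $(1,e_n)$ into $\mathcal K$. So $L_j$ is bounded by $(*)$. Moreover $|\det L_j|=(\lambda_j\varepsilon_j)^{n+1}\ge c$. Hence $L_j\to L$ with $L$ invertible. Since $T_j\Omega=L_j^{-1}\Omega$, we get $\Omega_\infty=L^{-1}\Omega$. This set contains no line, so $\mathrm{II}_a>0$. Thus $\Omega_\infty$ is a paraboloid and $\Omega$ is an ellipsoid.

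\smallskip
\noindent\textbf{Step 2. The screen.}
The hypersurface $S=\Sigma^*$ misses $\Omega$ and $\overline\Omega{}^*$. The hypersurfaces $T_jS=L_j^{-1}S$ converge to $S_\infty=L^{-1}S$. This limit misses $\overline{\Omega_\infty}{}^*$, and in particular the point $[-E_n]$.

The maps $T_j^{-1}$ contract compact subsets of $\{Z_0>0\}$ to $a$, and compact subsets of $\{Z_0<0\}$ to $a^*$. Since $a^*\notin S$, we have $S_\infty\subset\{Z_0\ge0\}$. The equator contains $[-E_n]$, so $S_\infty$ is not the equator, and it must meet $\R^n$. Consequently $a\in S$. As $S$ misses $\Omega$, it is tangent to $\partial\Omega$ at $a$.

Near $a$, in the $j$-th coordinates, $S$ is thus a graph $x^n=f_j(x')$ lying weakly below $\partial\Omega$, with uniform $C^3$ bounds. On compact sets, $T_jS$ is the graph of
\[
\varepsilon_j^{-2}f_j(\varepsilon_jx')=l_j(x')+Q(x')+o(1),
\]
where $l_j$ is affine and $Q$ is a fixed quadratic form. The functions $l_j$ are bounded above on compact sets, because the graph lies below $T_j\partial\Omega$. They are bounded along some convergent sequence of points, because $S_\infty$ meets $\R^n$. So they are bounded. Therefore $S_\infty\cap\R^n$ is the graph of $l+Q$ with $l$ affine, and this graph lies below $\Omega_\infty$.

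If $Q$ took a negative value, the closure of the graph would contain $[-E_n]$. So $Q\ge0$. If $Q$ had a null direction, the graph would contain a line. Then $S_\infty$ would be transverse to the equator at the ends of that line, and would enter $\{Z_0<0\}$. Hence $Q>0$. The closure of the graph is then the boundary of a projective ellipsoid containing $\Omega_\infty$, and it equals $S_\infty$ by connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tneg}{\rm(iii)}]
A nontrivial deck group preserves $\Omega$ and $\Sigma$ by part (ii). It is unbounded because its orbits accumulate at $\partial\Omega$, so Proposition \ref{Pell} applies. Conversely, we have seen that nested ellipsoids satisfy \eqref{critneg}, and projective maps preserving both are isometries.
\end{proof}

Non-Riemannian quotients do occur. Take the unit ball inside $\{(x^1)^2+\frac12\sum_{k\ge2}(x^k)^2<1\}$, and the cyclic group generated by a Lorentz boost of the $(Z_0,Z_1)$-plane.

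\section{Projectively flat Finsler manifolds with $\K=1$}\label{Spos}

Here $\Phi=P+iF$. By \eqref{funk}, $\frac{\dd}{\dd s}\Phi(x+sy,y)=\Phi(x+sy,y)^2$, and so
\begin{equation}\label{along}
\Phi(x+sy,y)=\frac{\Phi(x,y)}{1-s\Phi(x,y)} .
\end{equation}
Integrating the imaginary part shows that every full line has length $\pi$. This uses only \eqref{funk} and $\im\Phi>0$.

\subsection{Metrics defined by quadrics}
Let $q$ be a complex quadratic form on $\R^{n+1}$ whose real part is positive definite. For independent real $X,Y$, the polynomial $q(tX+Y)$ has no real root. Deforming $\im q$ to zero shows that it has one root in each half-plane. Let $\Phi$ be the upper root and $F_q=\im\Phi$. By Lemma \ref{LS}(i), the pair $(F_q,\re\Phi)$ solves \eqref{berwald} with $\K=1$ in every affine chart. Simultaneous diagonalization brings $q$ to a form $q_p$.

\begin{lemma}\label{Lq}
$F_p$ is a Finsler metric on an open hemisphere $H$ if and only if \eqref{critpos} holds. It is a Finsler metric on $\Sn$ if and only if $\max\delta_\pm<\frac\pi2$. If $\max\delta_\pm\le\frac\pi2$, all its indicatrices are strictly convex.
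\end{lemma}

\begin{proof}
Let $G_2$ and $G_3$ be the Gram determinants of $q=q_p$ on $(X,Y)$ and $(X,Y,W)$. Let $\tan\nu_0\le\tan\nu_1$ and $\tan\mu_0\le\tan\mu_1\le\tan\mu_2$ be the eigenvalues of $\im q$ relative to $\re q$ on the corresponding real spans, with all angles in $(-\frac\pi2,\frac\pi2)$. Then $\arg G_2=\nu_0+\nu_1$ and $\arg G_3=\mu_0+\mu_1+\mu_2$.

We have $q(A,X)^2=-G_2$, and the deformation above shows that $q(A,X)=i\sqrt{G_2}$ with the principal branch. Computing $G_3$ in the basis $X,A,W'$ gives $G_3=G_2\,q(W')$. So \eqref{hess} yields $\dd_y^2\Phi(w,w)=iG_3G_2^{-3/2}$. Therefore $\dd_y^2F_p(w,w)$ has the sign of $\cos\vartheta$, where
\[
\vartheta=\mu_0+\mu_1+\mu_2-\tfrac32(\nu_0+\nu_1).
\]
Cauchy interlacing gives $p_0\le\mu_0\le\nu_0\le\mu_1\le\nu_1\le\mu_2\le p_n$, together with $\nu_1\ge p_1$ and $\nu_0\le p_{n-1}$. Hence
\[
-\delta_-\le p_0-\tfrac12(\nu_0+\nu_1)\le\vartheta\le p_n-\tfrac12(\nu_0+\nu_1)\le\delta_+ .
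\]
Both extremes are attained on coordinate flags. The flag manifold is connected, so $\vartheta$ takes every value in $[-\delta_-,\delta_+]$, an interval containing $0$. This proves the statement about $\Sn$.

Flags whose great circle meets $H$ are dense. So strong convexity on $H$ forces $\delta_\pm\le\frac\pi2$. Suppose $\delta_+=\frac\pi2$. Then $p_1<p_n$, because $p_n-p_0<\pi$. If $\vartheta=\delta_+$, then $(\nu_0,\nu_1)=(p_0,p_1)$, which means that the $2$-plane is spanned by eigenvectors belonging to $p_0$ and $p_1$. Conversely, each such plane, extended by $E_n$, gives $\vartheta=\delta_+$. These planes span $V_+$. Their great circles all avoid $H$ exactly when $[V_+\setminus\{0\}]\subset\partial H$. The case $\delta_-=\frac\pi2$ is symmetric.

If $\max\delta_\pm\le\frac\pi2$, then $F_p$ is convex on each tangent space. It is also analytic away from the origin. An indicatrix containing a segment would therefore contain the whole line, which is impossible.
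\end{proof}

\subsection{Rigidity of entire metrics}
The complex curve used below is that of Funk and Bryant \cite{Br1}. The measure is the Crofton measure of Busemann and Pogorelov \cite{Po}. The new point is that this measure has finite mass, which controls the curve at infinity.

\begin{proposition}\label{Pliou}
Let $F$ be a projectively flat Finsler metric on $\R^n$ with $\K=1$. There is a complex quadratic form $q$ on $\R^{n+1}$, with no nontrivial real zero, such that
\begin{equation}\label{factor}
q(tX+Y)=q(X)\big(t-\Phi(x,y)\big)\big(t+\Phi(x,-y)\big).
\end{equation}
\end{proposition}

\begin{proof}
We take $n=2$ in Steps 1--4.

\smallskip
\noindent\textbf{Step 1. A closed complex curve.}
By \eqref{along}, the point $z=x+y/\Phi(x,y)\in\C^2$ depends only on the oriented line $\ell$ through $(x,y)$. Its real part lies on $\ell$, and $-\im z$ is a positive multiple of $y$. So $\ell\mapsto z$ is an injective proper map from the cylinder of oriented lines to $\C^2$. Its image $\mathcal C$ has no real points.

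We have $\dd z=\dd x+\dd y/\Phi-y\,\dd\Phi/\Phi^2$. By \eqref{funk} and Euler's identity, the complex covector $\dd_y\Phi$ annihilates $\dd z$. Its kernel is a complex line transverse to $\C y$. Modulo $\C y$ the differential is $\dd x+\dd y/\Phi$, which is onto because $\Phi\notin\R$. So $\dd z$ maps onto that complex line. Hence $\mathcal C$ is a closed connected smooth complex curve. It meets the complexification of each real line transversally, in exactly two points, one for each orientation.

\smallskip
\noindent\textbf{Step 2. Segments far out in a thin cone are short.}
By \eqref{berwald} and homogeneity,
\[
y^kF_{x^ky^iy^j}=y^k(PF)_{y^ky^iy^j}=0 .
\]
So, with $y=(\cos\theta,\sin\theta)$ and $w=(-\sin\theta,\cos\theta)$, the quantity $m=\dd_y^2F(w,w)>0$ is a function of the oriented line. Put $\mathfrak m=m\,\dd\langle x,w\rangle\,\dd\theta$. At a fixed $x$ we have $m=f+f''$, where $f(\theta)=F(x,y)$. Integration by parts gives
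\[
\int_0^{2\pi}|\langle v,w\rangle|\,m\,\dd\theta=2\{F(x,v)+F(x,-v)\}.
\]
Thus the $\mathfrak m$-measure of the lines meeting a segment is twice the sum of the lengths of the segment in its two directions. Almost every line meets the $x^1$-axis, so the total mass of $\mathfrak m$ is $4\pi$.

Let $U_R=\{|x^1|\ge R(1+|x^2|)\}$. The sets of lines meeting $U_R$ decrease as $R\to\infty$. Their intersection consists of horizontal lines and is therefore null. Since $\mathfrak m$ is finite, their measures tend to zero. Fix $R$ so large that every segment contained in $U_R$ has length less than $\frac14$.

\smallskip
\noindent\textbf{Step 3. Growth of $\mathcal C$.}
Let $z=(z_1,z_2)=u-iv\in\mathcal C$. Its oriented line passes through $(u,v)$, so $\Phi(u,v)=i$. By \eqref{along}, $F(u+sv,v)=1/(1+s^2)$. Hence the two segments $\{u+sv:\frac12\le\pm s\le1\}$ both have length at least $\frac14$.

On one of them, $u^1$ and $sv^1$ do not have opposite signs. There $|x^1|\ge\frac12|z_1|$ and $|x^2|\le2|z_2|$. This segment is not contained in $U_R$, and so
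\begin{equation}\label{growth}
|z_1|\le4R(1+|z_2|)\qquad\text{on }\mathcal C .
\end{equation}

\smallskip
\noindent\textbf{Step 4. $\mathcal C$ is a conic.}
By \eqref{growth}, the holomorphic map $z_2:\mathcal C\to\C$ is proper. By Step 1 each real value has exactly two preimages, both regular, so the map has degree two. The sum and the product of the two values of $z_1$ on a fibre are entire functions of $z_2$. By \eqref{growth} and Liouville's theorem, they are polynomials of degree at most $1$ and $2$. Thus $\mathcal C=\{z:q(1,z)=0\}$ for a quadratic form $q$.

We have $q(X)\ne0$, because $\mathcal C$ has no real points. The numbers $\Phi(x,y)$ and $-\Phi(x,-y)$ are roots of $q(tX+Y)$ lying in opposite half-planes. This gives \eqref{factor}.

\smallskip
\noindent\textbf{Step 5. Higher dimensions.}
Define $q(t,y)=(t-\Phi(\mathbf 0,y))(t+\Phi(\mathbf 0,-y))$. Apply the planar case to each plane through the origin, normalizing its form to equal $1$ at $E_0$. It follows that $\Phi(\mathbf 0,y)-\Phi(\mathbf 0,-y)$ is linear on each such plane, and hence linear. Likewise $\Phi(\mathbf 0,y)\Phi(\mathbf 0,-y)$ is quadratic on each such plane. It is continuous and satisfies the parallelogram law, so it is a quadratic form.

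Thus $q$ is a quadratic form that restricts to the normalized planar forms. Any $x,y$ lie in a plane through the origin, so \eqref{factor} holds with $q(X)\ne0$. Setting $t=0$ shows that $q(Y)\ne0$ for $y\ne\mathbf 0$.
\end{proof}

\subsection{Completion of manifolds}

\begin{proof}[Proof of Theorem \ref{Tpos}]
(i), (ii). We use the theorem of Finsler and Calabi \cite{Ca}: if two real quadratic forms on $\R^m$, $m\ge3$, have no common nontrivial zero, then some real linear combination of them is positive definite. After multiplication by a complex constant, the form $q$ of Proposition \ref{Pliou} therefore has positive definite real part. By \eqref{factor}, $F=F_q$. Both statements now follow from Lemma \ref{Lq} and \eqref{along}.

(iii). By Bonnet--Myers the universal cover is compact, so the developing map is a diffeomorphism onto $\Sn$. By (i) the metric is analytic on every hemisphere and equals some $F_q$ on one of them. It therefore equals $F_q$ everywhere, and Lemma \ref{Lq} gives the range of $p$.

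Isometries are projective, and by \eqref{factor} the metric determines $q$ up to a complex factor. The numbers $\tan p_j$ are the eigenvalues of $\im q$ relative to $\re q$. They are unchanged by real linear maps, and a complex factor shifts all $p_j$ by its argument.

(iv). We may assume $\Omega\subset\{x^n>0\}$. On $\C\setminus(-\infty,0]$ put $\chi(t)=t^{5/2}(1+\sqrt t)^{-6}$, and let
\[
\sigma(Z)=\sum_{j=0}^nZ_j^2+\varepsilon Z_0^2\,\chi(Z_n/Z_0).
\]
The second derivatives of $Z_0^2\chi(Z_n/Z_0)$ are $\chi''$, $\chi'-t\chi''$ and $2\chi-2t\chi'+t^2\chi''$, with $t=Z_n/Z_0$. They are bounded, because $|1+\sqrt t|\ge\max\{1,|t|^{1/2}\}$. By homogeneity, $\sigma$ is $O(\varepsilon)$-close in $C^2$ to $\sum Z_j^2$ on bounded subsets of its domain.

Let $x^n>0$, and let $U,V$ be the orthonormal pair obtained from $X,Y$ by the Gram--Schmidt process. For $\im t>0$ and $Z=tU+V$, we have $Z_0\neq0$, and the ratio $Z_n/Z_0$ is either nonreal or equal to $x^n$. So $\sigma(tU+V)$ is holomorphic in $t$, and it equals $t^2+1+O(\varepsilon)$ on the disc $|t-i|\le\frac12$, uniformly in $(x,y)$. By Rouch\'e's theorem it has a unique root $t=i+O(\varepsilon)$ in that disc, and this root is simple.

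Define $\Phi(x,y)$ by requiring $\Phi X+Y$ to be a positive multiple of $tU+V$. Then $\Phi$ is smooth and homogeneous with $\im\Phi>0$, and it solves \eqref{funk} by Lemma \ref{LS}(i). In \eqref{hess} we may replace $W$ by its component orthogonal to $U$ and $V$. This shows that, for $w\notin\R y$, $\dd_y^2\Phi(w,w)$ is a positive multiple of $i+O(\varepsilon)$. So for small $\varepsilon\ne0$, $F=\im\Phi$ is a projectively flat Finsler metric on the half-space with $\K=1$.

Finally, $\sigma(tX+E_1)=t^2\sigma(X)+2tx^1+1$. Its roots are $\Phi(x,e_1)$ and $-\Phi(x,-e_1)$, so
\[
-\frac1{\Phi(x,e_1)\Phi(x,-e_1)}=1+|x|^2+\varepsilon\chi(x^n).
\]
For a metric coming from a quadric, the left side is the polynomial $q(X)/q(E_1)$. The right side is not a polynomial on any open set.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Springer, 2000.
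\bibitem{Ben} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960), 229--332.
\bibitem{Be} L. Berwald, \emph{\"Uber die $n$-dimensionalen Geometrien konstanter Kr\"ummung, in denen die Geraden die k\"urzesten sind}, Math. Z. 30 (1929), 449--469.
\bibitem{Br1} R. L. Bryant, \emph{Projectively flat Finsler $2$-spheres of constant curvature}, Selecta Math. 3 (1997), 161--203.
\bibitem{Br2} R. L. Bryant, \emph{Some remarks on Finsler manifolds with constant flag curvature}, Houston J. Math. 28 (2002), 221--262.
\bibitem{Ca} E. Calabi, \emph{Linear systems of real quadratic forms}, Proc. Amer. Math. Soc. 15 (1964), 844--846.
\bibitem{Fu} P. Funk, \emph{\"Uber Geometrien, bei denen die Geraden die K\"urzesten sind}, Math. Ann. 101 (1929), 226--237.
\bibitem{Hi} R. Hildebrand, \emph{Natural parameterizations of closed projective plane curves}, arXiv:1810.06675.
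\bibitem{Li} B. Li, \emph{On the classification of projectively flat Finsler metrics with constant flag curvature}, Adv. Math. 257 (2014), 266--284.
\bibitem{LLZ} B. Li, K. Liu and L. Zhang, \emph{One-fibre determination and maximal domains for projectively flat Finsler metrics}, arXiv:2611.39656.
\bibitem{LZ} B. Li and W. Zhao, \emph{Hilbert's fourth problem in the constant curvature setting}, arXiv:2510.25171, version dated November 14, 2025.
\bibitem{Po} A. V. Pogorelov, \emph{Hilbert's Fourth Problem}, Winston \& Sons, 1979.
\bibitem{Sh} Z. Shen, \emph{Projectively flat Finsler metrics of constant flag curvature}, Trans. Amer. Math. Soc. 355 (2003), 1713--1728.
\bibitem{SM} \'E. Soci\'e-M\'ethou, \emph{Caract\'erisation des ellipso\"{\i}des par leurs groupes d'automorphismes}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 537--548.
\bibitem{Zi} A. Zimmer, \emph{Characterizing the unit ball by its projective automorphism group}, arXiv:1506.09144.
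\end{thebibliography}

\end{document}
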